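\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{fact}{Fact}
\newtheorem{thm}[fact]{Theorem}
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{prop}[fact]{Proposition}
\newtheorem{corollary}[fact]{Corollary}
\newtheorem{defini}[fact]{Definition}
\newtheorem{question}[fact]{Question}
\newtheorem{remark}[fact]{Remark}

\newcommand{\seq}[1]{{}^{#1}2}
\newcommand{\res}{\upharpoonright}
\newcommand{\PP}{\mathbb{P}}

\title{Infinite computations with random choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether infinite time machines gain strength if they may toss a fresh coin in every step. For ordinal Turing machines ($OTM$s) we prove in $ZFC$ that they do: some program halts for every outcome of the tosses and solves the halting problem with probability $1$. We then determine the gain. If all $\mathbf{\Sigma}^1_2$ sets are Lebesgue measurable, then random choices give exactly the limit computable reals and sets of reals, and in $L$ they give exactly the $\Delta^1_3$ ones. We also show that, consistently, a nonconstructible real is $OTM$-computable without parameters from almost every oracle. This answers a question of Carl and Schlicht. For infinite time Turing machines ($ITTM$s) and for both kinds of infinite time register machines ($wITRM$s, $ITRM$s), random choices can be eliminated.
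\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Turing machine which tosses coins cannot produce a given noncomputable real with positive probability. This goes back to de Leeuw, Moore, Shannon and Shapiro \cite{LMSS} and to Sacks \cite{Sa}, and it is the reason why random choices pose no threat to the Church-Turing thesis. Such a machine tosses at most $\omega$ coins, so it makes no difference whether they are tossed during the computation or supplied beforehand as a random oracle.

Carl and Schlicht \cite{CS17} took up the corresponding problem for infinite time machines, motivated by infinitary versions of the Church-Turing thesis \cite{Ca}. They represented the random choices by a random real in the oracle. Such an oracle gives nothing new for infinite time register machines \cite{CS17} or for infinite time Turing machines \cite{CS18}. For ordinal Turing machines it solves the halting problem if $V=L$, but it gives nothing new under the following hypothesis \cite{CS17}.
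\begin{itemize}
\item[(M)] For every real $p$, almost every real is random over $L[p]$.
\end{itemize}
This hypothesis is equivalent to the measurability of all $\mathbf{\Sigma}^1_2$ sets, and it holds if every real has a sharp. These results suggest that, under mild assumptions, randomness is as useless for infinite computations as for finite ones.

However, a machine which makes random choices throughout a transfinite computation tosses transfinitely many coins, and a single real does not capture this. We therefore consider machines which may toss a fresh coin in each step. To our knowledge they have not been studied before.

For ordinal Turing machines the conclusion is then reversed. We show in $ZFC$ that such a machine can solve the halting problem with probability $1$, and can do so while halting for every outcome of the tosses (Theorem \ref{lower}). In fact every limit computation with a countable convergence time can be carried out in this way. Conversely, everything obtained by random choices is $\Delta^1_3$, and in $L$ this bound is exact (Theorem \ref{delta13}). Under (M), random choices give precisely the limit computations (Theorem \ref{exact}). Some hypothesis is needed here: in a generic extension of $L$, a nonconstructible real is computable without parameters from almost every real (Theorem \ref{nonconstructible}). This answers a question from \cite[Section 2.3]{CS17}. With ordinal parameters, such a model was known from work of Judah and Shelah \cite{JS}. Finally, we show that random choices can be eliminated for $ITTM$s, $ITRM$s and $wITRM$s, with no bound assumed on the running time (Theorems \ref{ittm} and \ref{itrm}).

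\section{Ordinal Turing machines}

An $OTM$ has tapes and time of length $Ord$ and takes inferior limits at limit times \cite{Ko05}. We do not allow ordinal parameters. Inputs are \emph{reals}, i.e. elements of $\seq{\omega}$. A machine \emph{shows} the real in the first $\omega$ cells of its output tape, and it keeps showing it after halting. If we ask for an answer $0$ or $1$, we mean the first bit of this real. Sets of reals are identified with their characteristic functions.

For a countable set $S$, let $\mu$ denote the coin tossing measure on $\seq{S}$. A \emph{cylinder} in $\seq{\kappa}$ is a set $\{c\in\seq{\kappa}\mid c\res S\in B\}$, where $S\subseteq\kappa$ is countable and $B\subseteq\seq{S}$ is Borel. Its measure is $\mu(B)$. The cylinders form the product $\sigma$-algebra.

\begin{defini}\label{probability}
\begin{enumerate}
\item A \emph{randomized program} $P$ may contain instructions which branch according to a coin. In the run of $P$ with coins $c\in\seq{\kappa}$, the coin at time $\alpha$ is $c(\alpha)$.
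\item The sequence $c$ \emph{yields} $x$ on input $a$ if this run halts before time $\kappa$ with output $x$.
\item For a set $U$ of outputs, $\Pr(P^a\in U)$ is the supremum of the measures of all cylinders, in any $\seq{\kappa}$, whose members all yield elements of $U$ on input $a$.
\end{enumerate}
\end{defini}

If $c$ yields $x$, then so does every extension of $c$. Note that we use inner measure. So a program which succeeds with probability $1$ in our sense does so for every extension of the product measure.

\begin{defini}
\begin{enumerate}
\item A real $x$ is \emph{randomly computable} if $\Pr(P^0=x)>0$ for some $P$. A set $A\subseteq\seq{\omega}$ is \emph{randomly decidable} if there is some $P$ with $\Pr(P^a=A(a))>\frac12$ for all reals $a$.
\item A deterministic program \emph{converges} to $x$ on input $a$ if it shows $x$ from some countable time onwards. A real $x$ is \emph{limit computable} if some program converges to $x$ on input $0$. A set $A$ is \emph{limit decidable} if some program converges to $A(a)$ on every input $a$.
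\end{enumerate}
\end{defini}

We will use the following known facts.

\begin{fact}\label{facts}
\begin{enumerate}
\item The $OTM$-computable reals and the $OTM$-decidable sets of reals are the $\Delta^1_2$ ones. On input $a$, an $OTM$ can enumerate the levels $L_\alpha[a]$ and evaluate formulas in them, reaching each countable level in countable time (see \cite{Ko05, SS} and \cite[Section 2]{CS17}).
\item If $R\subseteq\seq{\omega}\times\seq{\omega}$ is $\Pi^1_1$, then the relation $\mu(R_a)>q$ between reals $a$ and rationals $q$ is $\Pi^1_1$ (Sacks, Tanaka; see \cite[Theorem 2.2.3]{Ke}).
\end{enumerate}
\end{fact}

\begin{lemma}\label{reflection}
Suppose that $a$ is a real and $\alpha<\omega_1$.
\begin{enumerate}
\item If $c$ has length at least $\alpha$ and yields $x$ on input $a$, then some extension of $c\res\alpha$ of countable length yields $x$.
\item If a deterministic program on input $a$ shows $x$ at all countable times $\geq\alpha$, then it shows $x$ at all times $\geq\alpha$.
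\end{enumerate}
\end{lemma}

\begin{proof}
Take a countable $M\prec H_\theta$, for large $\theta$, which contains $a$, $c$ and all ordinals $\leq\alpha$. The transitive collapse fixes reals and ordinals $\leq\alpha$, and it maps $c$ to a countable extension $\bar c$ of $c\res\alpha$. Since runs are defined by an absolute recursion, $\bar c$ yields $x$. For the second claim, collapse a counterexample in the same way.
\end{proof}

The next lemma is a form of the classical majority argument \cite{LMSS, Sa}.

\begin{lemma}\label{isolate}
Suppose that $s$ maps the clopen subsets of $\seq{\omega}$ to $[0,1]$ and that
$$s(U)+s(V)\leq s(U\cup V)+s(\emptyset)$$
for all disjoint $U,V$. Suppose that $x$ is a real with $m:=\inf_{U\ni x}s(U)-s(\emptyset)>0$. Then there are a clopen $W\ni x$ and a rational $q$ such that for all clopen $U\subseteq W$, we have $s(U)>q$ if $x\in U$ and $s(U)<q$ if $x\notin U$.
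\end{lemma}

\begin{proof}
Choose $W\ni x$ with $s(W)<s(\emptyset)+\frac32m$ and $q$ with $s(\emptyset)+\frac m2<q<s(\emptyset)+m$. If $x\in U$, then $s(U)>q$. If $x\notin U$, then $s(U)\leq s(W)+s(\emptyset)-s(W\setminus U)<s(\emptyset)+\frac m2$.
\end{proof}

\subsection{Lower bounds}

Any sufficiently large ordinal allows an $OTM$ to solve the halting problem. In \cite{CS17} such an ordinal is obtained from the oracle, assuming $V=L$. With fresh coins we can obtain one in $ZFC$, by waiting until a real is repeated.

\begin{thm}\label{lower}
Let $\kappa=(2^\omega)^+$. For every deterministic program $Q$ there is a randomized program $P$ with the following properties.
\begin{enumerate}
\item On every input, every $c\in\seq{\kappa}$ yields an output.
\item If $Q$ converges to $x$ on input $a$, then $\Pr(P^a=x)=1$.
\end{enumerate}
\end{thm}

\begin{proof}
The program $P$ works in rounds. In round $\xi$ it tosses $\omega$ coins, stores the resulting real $r_\xi$ in the $\xi$-th block of $\omega$ cells, and compares it with $r_\eta$ for all $\eta<\xi$. If $r_\xi$ is new, the next round begins. Otherwise $P$ simulates $Q$ for $\xi$ steps and halts with the real which $Q$ then shows.

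The duration of round $\xi$ has a bound of cardinality at most $|\xi|+\omega$ which does not depend on the coins. Since there are only $2^\omega$ reals, a repetition occurs in some round $\xi<\kappa$. As $\kappa$ is regular, this proves the first claim.

Suppose that $Q$ shows $x$ from time $\alpha<\omega_1$ onwards. There is some $\beta<\omega_1$ such that the rounds below $\alpha$ are over by time $\beta$, whatever the coins are. The tosses of a round take place at the times $\tau+kn$ for $n\in\omega$, where $k$ is a fixed natural number and $\tau$ is the time of the first toss. If $\tau+\omega\leq\tau'$ and $\tau'+\omega\leq\beta$, then the set of $c$ with $c(\tau+kn)=c(\tau'+kn)$ for all $n$ is a null cylinder. There are countably many such pairs $(\tau,\tau')$. So on a cylinder of measure $1$ the first repetition occurs in a round $\xi\geq\alpha$, and the output is $x$.
\end{proof}

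\begin{corollary}\label{halting}
The halting problem for $OTM$s, with or without real inputs, is solved with probability $1$ by a randomized program which always halts.
\end{corollary}

\begin{proof}
Halting times are countable by Lemma \ref{reflection}. So we obtain a convergent computation by running all programs in parallel and setting the $e$-th output bit to $1$ when the $e$-th program halts.
\end{proof}

\begin{remark}
Wrong answers have probability $0$ here, but they cannot be ruled out altogether. If $P$ randomly decides $A$ and no sequence of coins yields a wrong answer, then $A$ and its complement are $\Sigma^1_2$ by Lemma \ref{reflection}. So $A$ is decidable.
\end{remark}

The next lemma shows how far Theorem \ref{lower} reaches. Here and below, $\omega_1$ means $\omega_1^V$.

\begin{lemma}\label{limit}
\begin{enumerate}
\item A set $A$ is limit decidable if and only if there are $\Sigma_2$ formulas $\varphi_0,\varphi_1$ such that $A(a)=i\Leftrightarrow L_{\omega_1}[a]\vDash\varphi_i(a)$ for all $a$ and $i$.
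\item A real is limit computable if and only if it is $\Delta_2$-definable over $L_{\omega_1}$ without parameters.
\end{enumerate}
\end{lemma}

\begin{proof}
It is a $\Sigma_2$ statement that a program shows $i$ from some time onwards. Conversely, let $\varphi_i(a)$ be $\exists u\,\forall v\,\psi_i(a,u,v)$ with $\psi_i$ bounded. Go through the pairs $(u,i)$ in the canonical order of $L[a]$. For each pair, show $i$ and search for some $v$ with $\neg\psi_i(a,u,v)$. If one is found, move to the next pair. Since $\omega_1$ is regular, the first pair which has no counterexample in $L_{\omega_1}[a]$ is reached in countable time. The output never changes afterwards by Lemma \ref{reflection}. For the second claim, treat all bits in parallel.
\end{proof}

\subsection{Upper bounds}

Fix a randomized program $P$ and an input $a$. We first describe its probabilities in terms of countable sequences.

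\begin{defini}
Suppose that $U\subseteq\seq{\omega}$ is clopen. A countable sequence $r$ is \emph{safe for $U$} if no countable $t\supseteq r$ yields an output outside $U$. Let $s_a(U)$ be the supremum of $\mu(B)$, where $\alpha<\omega_1$ and $B\subseteq\seq{\alpha}$ is a Borel set of sequences which are safe for $U$.
\end{defini}

Extensions of safe sequences are safe. So when we compare two such sets $B$, we may assume that their members have the same length. Safety is $\Pi^1_2$ in the codes, and hence the relation $s_a(U)>q$ is $\Sigma^1_3$.

\begin{lemma}\label{safe}
Suppose that $U,V$ are disjoint clopen sets.
\begin{enumerate}
\item $s_a(U)+s_a(V)\leq s_a(U\cup V)+s_a(\emptyset)$.
\item If $\Pr(P^a\in U)>p$, then $s_a(U)\geq s_a(\emptyset)+p$ and $s_a(V)\leq1-p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $B$ is safe for $U$ and $B'$ is safe for $V$, then $B\cup B'$ is safe for $U\cup V$ and $B\cap B'$ is safe for $\emptyset$. This gives the first claim.

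For the second claim, take a cylinder $C=\{c\in\seq{\kappa}\mid c\res S\in B_0\}$ of measure $>p$ whose members all yield elements of $U$. We may assume that $\kappa\geq\omega_1$ and that $S\cap\omega_1$ is an ordinal $\alpha$. Let $B$ be the set of all $r\in\seq{\alpha}$ such that the section of $B_0$ at $r$ has positive measure. Then $B$ is Borel and $\mu(B)>p$.

Suppose that $t$ is a countable extension of some $r\in B$. Since $S\setminus\alpha$ contains no countable ordinals, $t$ extends to a member of $C$. So $t$ yields no output outside $U$, and by Lemma \ref{reflection} some countable extension of $t$ yields an output in $U$. Thus $B$ is safe for $U$, and no extension of a member of $B$ is safe for $V$. It follows that $s_a(V)\leq1-p$. Moreover, any set which is safe for $\emptyset$ is disjoint from $B$ and safe for $U$. Hence $s_a(U)\geq s_a(\emptyset)+p$.
\end{proof}

\begin{lemma}\label{threshold}
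\begin{enumerate}
\item Suppose that $P$ randomly decides $A$, and let $U_i=\{y\mid y(0)=i\}$. Then $s_a(U_i)>\frac12$ if $A(a)=i$, and $s_a(U_i)<\frac12$ otherwise.
\item Suppose that $\Pr(P^0=x)>0$. There are a rational $q$ and a computable family of clopen sets $U_{n,i}$ such that $s_0(U_{n,i})>q$ if $x(n)=i$, and $s_0(U_{n,i})<q$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{safe}. By the same lemma, Lemma \ref{isolate} applies to $s_0$ and $x$. With the resulting $W$ and $q$, let $U_{n,i}=\{y\in W\mid y(n)=i\}$.
\end{proof}

\begin{thm}\label{delta13}
All randomly computable reals and randomly decidable sets are $\Delta^1_3$. If $V=L$, then conversely all $\Delta^1_3$ reals are randomly computable and all $\Delta^1_3$ sets are randomly decidable.
\end{thm}

\begin{proof}
The first claim follows from Lemma \ref{threshold}, since $s_a(U)>q$ is $\Sigma^1_3$. If $V=L$, then $L_{\omega_1}[a]=H_{\omega_1}$, and $\Sigma^1_3$ relations are $\Sigma_2$-definable over $H_{\omega_1}$. Now apply Lemma \ref{limit} and Theorem \ref{lower}.
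\end{proof}

For $\omega\leq\alpha\leq\beta<\omega_1$, let $Z_{\alpha,\beta}(U)$ be the set of all $r\in\seq{\alpha}$ such that no extension of $r$ of length $\beta$ yields an output outside $U$. These sets decrease as $\beta$ grows, and they are $\Pi^1_1$ in $a$ and a code for $(\alpha,\beta)$.

\begin{lemma}\label{approx}
\begin{enumerate}
\item The relation $\mu(Z_{\alpha,\beta}(U))>q$ is $\Delta_1$-definable over $L_{\omega_1}[a]$, uniformly in $a$.
\item If (M) holds, then $s_a(U)=\sup_\alpha\inf_\beta\mu(Z_{\alpha,\beta}(U))$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By Fact \ref{facts}, there is a $\Pi^1_1$ formula $\psi(a,w,U,q)$ which expresses this relation whenever $w$ codes $(\alpha,\beta)$. There are countable $\gamma>\beta$ with $L_\gamma[a]\vDash ZF^-$. For any such $\gamma$, there are $\mathrm{Col}(\omega,\beta)$-generic filters over $L_\gamma[a]$ through every condition, and $\psi$ is absolute for the generic extensions. So the relation holds if and only if some, or equivalently every, such $L_\gamma[a]$ satisfies that $\psi$ is forced for the generic code.

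2. Clearly $s_a(U)$ is at most the right hand side. Fix $\alpha$, and choose $\beta_0<\omega_1$ at which the infimum is attained. Let $p$ be a real which codes $a$, $\alpha$ and $\beta_0$, and use it to identify $\seq{\alpha}$ with $\seq{\omega}$. By (M), it suffices to show that every $r\in Z_{\alpha,\beta_0}(U)$ which is random over $L[p]$ is safe for $U$.

Suppose that $r$ is not safe. By Shoenfield absoluteness, $r\notin Z_{\alpha,\beta}(U)$ for some $\beta$ which is countable in $L[p][r]$ and hence in $L[p]$. The set $Z_{\alpha,\beta_0}(U)\setminus Z_{\alpha,\beta}(U)$ is null by the choice of $\beta_0$. Both terms are $\Pi^1_1$ in parameters from $L[p]$. In $L[p]$, each of them lies between two Borel sets of equal measure, and these inclusions are $\Pi^1_2$ and thus hold in $V$. So $r$ belongs to a Borel null set coded in $L[p]$, a contradiction.
\end{proof}

\begin{thm}\label{exact}
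Suppose that (M) holds or that $V=L$. Then the following conditions are equivalent for every real $x$.
\begin{enumerate}
\item $x$ is randomly computable.
\item Some randomized program which always halts outputs $x$ with probability $1$.
\item $x$ is limit computable.
\end{enumerate}
The same holds for sets of reals, with decidability in place of computability.
\end{thm}

\begin{proof}
By Theorem \ref{lower}, it remains to derive the third condition from the first. If $V=L$, this was done in the proof of Theorem \ref{delta13}. Assume (M) and consider the statement
$$\exists\alpha\geq\omega\ \forall\beta\geq\alpha\ \ \mu(Z_{\alpha,\beta}(U))>q.$$
By Lemma \ref{approx}, it is $\Sigma_2$ over $L_{\omega_1}[a]$, it is true if $s_a(U)>q$, and it is false if $s_a(U)<q$. So Lemma \ref{threshold} provides the definitions required in Lemma \ref{limit}.
\end{proof}

\begin{remark}
Limit computable reals are constructible. So if every real has a sharp, then $0^\#$ is a $\Delta^1_3$ real which is not randomly computable.
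\end{remark}

\subsection{The number of coin tosses}

The program in Theorem \ref{lower} may toss continuum many coins. In general, far fewer will not do.

\begin{prop}\label{MA}
Suppose that $\kappa$ is regular and uncountable and that $MA_\kappa$ holds. If all members of a cylinder $C\subseteq\seq{\kappa}$ of positive measure yield $x$ on input $0$, then $x$ is $OTM$-computable.
\end{prop}

\begin{proof}
For countable $\beta$, let $h(\beta)$ be the measure of the set of $c\in\seq{\beta}$ which yield an output. We first work in $L$. Since $h$ is monotone, it takes its maximum at some countable $\beta_0$. In the measure algebra of $\seq{\kappa}$, let $b$ be the Boolean value of the statement that the generic sequence yields an output. Collapse a countable elementary submodel of a large $L_\theta$ which contains $\kappa$, and let $\bar\kappa$ be the image of $\kappa$. Almost every element of $\seq{\bar\kappa}$ is generic over the collapse, so $b$ has measure $h(\bar\kappa)\leq h(\beta_0)$. Hence $b$ forces that the run halts before $\beta_0$.

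In $V$, a sequence is generic over $L$ for this algebra if it avoids the $\kappa$ many null cylinders coded in $L$. Every cylinder of positive measure contains such a sequence, by compactness and $MA_\kappa$ for the c.c.c. forcing with closed cylinders of positive measure. So almost all members of $C$ halt before $\beta_0$.

Let $s(U)=\sup_{\beta<\omega_1}\mu(\{c\in\seq{\beta}\mid c$ yields an element of $U\})$. Then $s$ is additive, $s(U)\geq\mu(C)$ for all $U\ni x$, and the relation $s(U)>q$ is $\Sigma^1_2$. So $x$ is $\Delta^1_2$ by Lemma \ref{isolate}.
\end{proof}

\subsection{Nonconstructible reals}

We now show that Theorem \ref{exact} is not provable in $ZFC$ alone. The proof applies Jensen's construction of a $\Pi^1_2$ singleton \cite{Je} to trees like those of Goldstern's forcing in \cite[Section 2.3]{CS17}.

Cut $\omega$ into consecutive intervals of lengths $1,2,3,\dots$ to identify $\seq{\omega}$ with $X=\prod_nX_n$, where $|X_n|=2^{n+1}$. For every $x\in X$, the set
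$$A_x=\{y\in X\mid y(n)\neq x(n)\text{ for all but finitely many }n\}$$
has measure $1$ by the Borel-Cantelli lemma.

We consider nonempty trees of initial segments of elements of $X$. A node is \emph{full} in $T$ if all its immediate successors are in $T$, and $T$ is \emph{rich} if each of its nodes has a full extension. For $s\in T$, let $T_s$ be the set of nodes of $T$ comparable with $s$. A \emph{tree forcing} is a nonempty set $\PP$ of rich trees, closed under $T\mapsto T_s$ and ordered by inclusion. A \emph{$\PP$-name} will mean a sequence $(D_n,v_n)_{n\in\omega}$ of predense sets $D_n\subseteq\PP$ and functions $v_n\colon D_n\to X_n$.

\begin{lemma}\label{fusion}
Suppose that $\PP$ is a countable tree forcing and $M$ is a countable set. There is a sequence $(U^k)_{k\in\omega}$ of rich trees with the following properties.
\begin{enumerate}
\item Every $T\in\PP$ contains some $U^k$.
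\item For every predense $D\subseteq\PP$ in $M$ and every $k$, there is some $m$ such that each $U^k_s$ with $|s|=m$ is contained in a member of $D$.
\item Suppose that $(D_n,v_n)_{n}\in M$ is a $\PP$-name and that $x\in[U^k]$ and $x'\in[U^l]$ are distinct. Then for infinitely many $n$, there are $m$ and $T\in D_n$ with $U^k_{x\res m}\subseteq T$ and $v_n(T)=x'(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $\PP$, and list the predense sets and the $\PP$-names in $M$ with infinite repetitions. We build finite families $F_j$ of labelled trees from $\PP$. To \emph{shrink} a tree means to replace it by a subtree in $\PP$, and replacements always keep the label. We obtain $F_j$ from $F_{j-1}$, where $F_{-1}=\emptyset$, as follows.
\begin{enumerate}
\item[(a)] Add the $j$-th tree of $\PP$ with label $j$.
\item[(b)] In each tree $T$ pick a full node $s$, and replace $T$ by the trees $T_{s^\frown i}$ for all $i\in X_{|s|}$.
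\item[(c)] Shrink the trees so that their stems are pairwise incomparable.
\item[(d)] Shrink each tree into a member of the $j$-th predense set.
\item[(e)] Let $(D_n,v_n)_n$ be the $j$-th name, and treat each ordered pair $(T,T')$ of distinct trees in turn. Pick a full node $s\in T'$ of some length $n\geq j$, shrink $T$ into some $R\in D_n$, and replace $T'$ by $T'_{s^\frown v_n(R)}$.
\end{enumerate}
Let $U^k$ consist of the initial segments of the stems of all trees with label $k$ in $\bigcup_jF_j$. It is rich by (b). Let $j\geq k$. Every sufficiently long node of $U^k$ extends the stem $t$ of some $T\in F_j$ with label $k$, and $U^k_t\subseteq T$ by (c). So the first two properties follow from (a) and (d). For all large $j$, the branches $x$ and $x'$ extend the stems of distinct members of $F_j$. So the third property follows from (e).
\end{proof}

The third property is $\Pi^1_1$, so it remains true in generic extensions.

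\begin{thm}\label{nonconstructible}
There is a c.c.c. extension of $L$ with a real $x\notin L$ and a deterministic $OTM$ program without ordinal parameters which halts with output $x$ on every input $y\in A_x$. In particular, $x$ is randomly computable but not limit computable.
\end{thm}

\begin{proof}
We work in $L$ and define countable tree forcings $\PP_\delta$ and sequences $\vec U_\delta=(U^k_\delta)_{k\in\omega}$ for $\delta<\omega_1$. Let $\PP_0$ consist of the restrictions $T_s$ of the full tree $T$, and take unions at limits. Let $\gamma_\delta$ be the least limit ordinal above all earlier $\gamma_\xi$ such that $(\vec U_\xi)_{\xi<\delta}\in L_{\gamma_\delta}$ and $\delta$ is countable in $L_{\gamma_\delta}$. Let $\vec U_\delta$ be given by the proof of Lemma \ref{fusion} for $\PP_\delta$ and $L_{\gamma_\delta}$, always making $<_L$-least choices. To obtain $\PP_{\delta+1}$, add the trees $U^k_\delta$ and their restrictions to $\PP_\delta$. Finally let $\PP=\bigcup_{\delta<\omega_1}\PP_\delta$. The construction is $\Sigma_1$-definable over $L_{\omega_1}$, so an $OTM$ can produce the $\vec U_\delta$ one after the other.

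If $D\in L_{\gamma_\delta}$ is predense in $\PP_\delta$, then it is predense in $\PP$. This follows by induction from the second property in Lemma \ref{fusion}. By the first property, $\{U^k_\delta\mid k\in\omega\}$ is predense in $\PP_{\delta+1}$, and hence in $\PP$.

To see that $\PP$ is c.c.c., let $D$ be a maximal antichain. Take a countable $H\prec L_{\omega_2}$ which contains $D$ and the construction. Let $L_\gamma$ be its collapse and $\delta=H\cap\omega_1$. Then $D$ is mapped to $D\cap\PP_\delta$, which is predense in $\PP_\delta$. Since $\delta$ is uncountable in $L_\gamma$, we have $\gamma<\gamma_\delta$. So $D\cap\PP_\delta$ is predense in $\PP$ and therefore equal to $D$.

Let $G$ be $\PP$-generic over $L$ and let $x$ be the union of the stems of the trees in $G$. By genericity $x\notin L$, and $T_{x\res m}\in G$ for all $T\in G$ and all $m$. For every $\delta<\omega_1$, there is some $k$ with $U^k_\delta\in G$ and hence $x\in[U^k_\delta]$.

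We now work in $L[G]$. For a real $y$, let
$$Y_\delta=\{x'\in\textstyle\bigcup_k[U^k_\delta]\mid y\in A_{x'}\}.$$
This is a countable union of compact sets, given by finitely branching trees which are uniformly Turing computable from $\vec U_\delta$ and $y$. By K\"onig's lemma, the set of initial segments of elements of $Y_\delta$ is arithmetical in $\vec U_\delta$ and $y$. So there is a program which searches for the least $\delta$ such that $Y_\delta$ has exactly one element and outputs this element.

Suppose that $y\in A_x$. Then $x\in Y_\delta$ for all $\delta<\omega_1$, so it remains to find some $\delta<\omega_1$ with $Y_\delta=\{x\}$. Fix a forcing name for $y$. In $L$, choose maximal antichains $D_n$ deciding its $n$-th value, and let $v_n$ record the decisions. By the c.c.c., there is some $\delta<\omega_1$ such that $(D_n,v_n)_n$ is a $\PP_\delta$-name in $L_{\gamma_\delta}$. Let $U^k_\delta\in G$, and suppose that $x'\neq x$ is a branch through some $U^l_\delta$. By Lemma \ref{fusion}, for infinitely many $n$ there is some $T\in D_n\cap G$ with $v_n(T)=x'(n)$, and then $y(n)=x'(n)$. So $x'\notin Y_\delta$.

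For the last claim, toss $\omega$ coins and run the program on the result.
\end{proof}

\section{Infinite time Turing machines}

An $ITTM$ has tapes of length $\omega$. At limit times each cell takes the inferior limit of its earlier values, the head returns to the first cell, and the machine enters a limit state \cite{HL}. Definition \ref{probability} applies without change. A deterministic $ITTM$ halts or loops after countably many steps, but with coins there is no such bound on individual runs. We show that there is one for almost all runs. The use of $\Sigma_2$-reflection for statements about measures follows \cite{CS18}.

Let $\lambda^a$, $\zeta^a$ and $\Sigma^a$ be the suprema of the ordinals which are writable, eventually writable and accidentally writable from $a$.

\begin{thm}[Welch \cite{We}]\label{welch}
We have $L_{\lambda^a}[a]\prec_{\Sigma_1}L_{\zeta^a}[a]\prec_{\Sigma_2}L_{\Sigma^a}[a]$. Each of these three sets is a union of admissible sets and contains a code for each of its ordinals. The reals writable from $a$ are those in $L_{\lambda^a}[a]$.
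\end{thm}

The next two lemmas will also be used for register machines. By an \emph{event up to time $\beta$} we mean an arithmetical condition on the run up to time $\beta$, with finitely many times and natural numbers as parameters.

\begin{lemma}\label{definable}
Suppose that $L_\gamma[a]$ is admissible or a union of admissible sets, and that it contains a code for each ordinal below $\gamma$. For events $E$ up to times $\beta<\gamma$, the relations $\mu(E)>q$ and $\mu(E)\geq q$ are $\Delta_1$-definable over $L_\gamma[a]$, by formulas which do not depend on $\gamma$.
\end{lemma}

\begin{proof}
Given a code $w$ for an ordinal above $\beta$, the run is the unique solution of an arithmetical condition. So $E$ is uniformly $\Delta^1_1$ in $a$ and $w$. By Fact \ref{facts}, the relations $\mu(E)>q$ and $\mu(E)<q$ are $\Pi^1_1$, and hence so are $\mu(E)\geq q$ and $\mu(E)\leq q$. Finally, $\Pi^1_1$ statements about reals in an admissible set are uniformly $\Sigma_1$ over this set.
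\end{proof}

We identify a limit configuration of an $ITTM$ with its tape contents. A configuration of a register machine consists of the program line and the register contents. In both cases we have a sequence of natural numbers, the \emph{coordinates}.

\begin{defini}
Suppose that $D$ is such a configuration and $\beta$ is a countable limit ordinal. A sequence $d\in\seq{\beta}$ is a \emph{loop at $D$} if the run from $D$ with coins $d$ does not halt, no coordinate ever falls below its value in $D$, and the configuration at time $\beta$ is $D$. We call $D$ a \emph{trap of length $\beta$} if almost every $d\in\seq{\beta}$ is a loop at $D$.
\end{defini}

\begin{lemma}\label{trap}
Let $\gamma\leq\gamma'<\omega_1$. Suppose that almost every run of $P$ on input $a$ either halts before $\gamma$ or is, at some time $\leq\gamma'$, in a trap of length $\leq\gamma'$. Then for every Borel set $U$,
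$$\Pr(P^a\in U)=\mu(\{c\in\seq{\gamma}\mid c\text{ yields an element of }U\}).$$
\end{lemma}

\begin{proof}
Suppose that all members of the cylinder $C=\{c\in\seq{\kappa}\mid c\res S\in B\}$ yield an output, where we may assume that $\gamma'+1\subseteq S$. It suffices to show that almost all of them halt before $\gamma$.

Otherwise there are $\tau,\beta\leq\gamma'$ such that, for a set of $e\in B$ of positive measure, the configuration $D_e$ at time $\tau$ is a trap of length $\beta$. Let $I_\xi=[\tau+\beta\xi,\tau+\beta(\xi+1))$. By enlarging $\kappa$ and $S$, we may assume that $S$ contains each $I_\xi$ which it meets. Since $D_e$ depends only on $e\res\tau$, Fubini's theorem gives some $e\in B$ such that $D_e$ is a trap of length $\beta$ and $e\res I_\xi$ is a loop at $D_e$ whenever $I_\xi\subseteq S$. Extend $e$ to some $c\in C$ by putting a loop at $D_e$ on every other $I_\xi$.

By induction on $\xi$, the run with coins $c$ is in $D_e$ at time $\tau+\beta\xi$. This holds for limit $\xi$ because, from time $\tau$ onwards, each coordinate is at least its value in $D_e$ and takes this value cofinally often. So $c$ yields no output, a contradiction.
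\end{proof}

\begin{lemma}\label{ittmtrap}
Almost every run of a randomized $ITTM$ on input $a$ either halts before $\lambda^a$ or is at time $\zeta^a$ in a trap of length $\Sigma^a$.
\end{lemma}

\begin{proof}
We omit the superscript $a$ and use Theorem \ref{welch} and Lemma \ref{definable} throughout. It is a $\Sigma_1$ statement that the probability of halting before some time exceeds $q$. So almost every run which halts before $\Sigma$ halts before $\lambda$.

Let $p_i(\alpha,\beta)$ be the probability that cell $i$ contains $1$ throughout $[\alpha,\beta)$, where the tape stays unchanged after halting. For $\alpha<\zeta$, the statement $\exists\beta\ p_i(\alpha,\beta)<q$ is $\Sigma_1$, so $p_i(\alpha,\zeta)=p_i(\alpha,\Sigma)$. Hence almost surely, every cell which contains $1$ at time $\zeta$ contains $1$ throughout $[\zeta,\Sigma]$.

For $\gamma\in\{\zeta,\Sigma\}$, the probability that cell $i$ contains $1$ at time $\gamma$ exceeds $q$ if and only if
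$$L_\gamma[a]\vDash\exists\alpha\ \exists q'\in\mathbb{Q}\ \big(q'>q\ \wedge\ \forall\beta>\alpha\ \ p_i(\alpha,\beta)\geq q'\big).$$
This is a $\Sigma_2$ statement, so the probabilities for $\zeta$ and $\Sigma$ agree. Together with the previous paragraph, this shows that the tape contents at these two times are almost surely equal.

Thus in almost every run which does not halt before $\lambda$, the coins on $[\zeta,\Sigma)$ form a loop at the configuration reached at time $\zeta$. This interval has order type $\Sigma$, and its coins are independent of that configuration. The claim follows by Fubini's theorem.
\end{proof}

\begin{thm}\label{ittm}
Suppose that $P$ is a randomized $ITTM$ program.
\begin{enumerate}
\item If $\Pr(P^a=x)>0$, then $x$ is writable from $a$.
\item If $\Pr(P^a=A(a))>\frac12$ for all $a$, then $A$ is $ITTM$-decidable.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\nu_\beta(U)$ be the measure of the set of $c\in\seq{\beta}$ which yield an element of $U$ on input $a$. By Lemmas \ref{trap} and \ref{ittmtrap}, we have $\Pr(P^a\in U)=\sup_{\beta<\lambda^a}\nu_\beta(U)$.

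For the first claim, take $\beta<\lambda^a$ with $\nu_\beta(\{x\})>0$. By Lemma \ref{isolate} applied to $\nu_\beta$, the real $x$ is $\Delta^1_1$ in $a$ and a writable code for $\beta$. So it is writable from $a$.

For the second claim, run all deterministic programs on input $a$. Whenever one of them halts with a code for an ordinal $\beta$, test whether $\nu_\beta$ gives measure $>\frac12$ to one of the two answers, and if so output it. These tests are $\Pi^1_1$ and therefore decidable \cite{HL}.
\end{proof}

\section{Infinite time register machines}

These machines have finitely many registers, each containing a natural number. At limit times, the program line and the registers take the inferior limits of their earlier values. A register \emph{overflows} if this limit is infinite. In this case the run of a $wITRM$ is undefined \cite{Ko06}, while an $ITRM$ resets the register to $0$ \cite{KM}. A machine computes a real $x$ if it outputs $x(k)$ on each input $k\in\omega$. Koepke showed that the $wITRM$-computable reals are those in $L_{\omega_1^{CK}}$ \cite{Ko06} and that the $ITRM$-computable reals are those in $L_{\omega_\omega^{CK}}$ \cite{Ko09}. We adapt the looping argument behind his upper bounds.

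\begin{lemma}\label{overflow}
Let $\gamma=\omega_m^{CK}$ with $1\leq m<\omega$, and start a randomized register machine in any configuration. Almost surely, if the run does not halt before $\gamma$ and no register overflows at $\gamma$, then the configuration at time $\gamma$ is a trap of length $\gamma$.
\end{lemma}

\begin{proof}
Let $C_\beta$ denote the configuration at time $\beta$. Fix a configuration $D$. Let $E$ be the event that the run does not halt before $\gamma$ and each coordinate $i$ has inferior limit $D(i)$ at $\gamma$. As there are only countably many configurations, it suffices to show that $D$ is a trap if $\mu(E)>0$.

We first claim that for every $\epsilon>0$ there are arbitrarily large $\beta<\gamma$ with $\mu(E\setminus\{C_\beta=D\})<3\epsilon$. Let $H(\alpha,\beta)$ be the event that each coordinate $i$ takes the value $D(i)$ at some time in $[\alpha,\beta)$. Let $p=\inf_{\alpha<\gamma}\mu(H(\alpha,\gamma))$ and fix a rational $q\in(p-\epsilon,p)$. Take $\alpha_0$ so large that $\mu(H(\alpha_0,\gamma))<p+\epsilon$, and that the part of $E$ on which some coordinate falls below $D$ in $[\alpha_0,\gamma)$ has measure $<\epsilon$. Let $\alpha_{j+1}>\alpha_j$ be least with $\mu(H(\alpha_j,\alpha_{j+1}))>q$. Then $\beta=\sup_j\alpha_j<\gamma$ by Lemma \ref{definable} and admissibility.

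The event $H^*$ that infinitely many $H(\alpha_j,\alpha_{j+1})$ occur has measure at least $q$. Both $E$ and $H^*$ are contained in $H(\alpha_0,\gamma)$, so $\mu(E\setminus H^*)<2\epsilon$. If $E$ and $H^*$ occur and no coordinate falls below $D$ in $[\alpha_0,\gamma)$, then $C_\beta=D$. This proves the claim.

By the claim and the Borel-Cantelli lemma, there is an increasing sequence $(\beta_j)_j$ cofinal in $\gamma$ such that almost every run in $E$ has $C_{\beta_j}=D$ for all large $j$. Since $\beta_j+\gamma=\gamma$, the conditional probability of $E$ given $c\res\beta_j$ has a constant value $g$ on the event $\{C_{\beta_j}=D\}$, and $g$ does not depend on $j$. By L\'evy's zero-one law, $g=1$. So $\mu(\{C_{\beta_j}=D\})\leq\mu(E)$.

Let $\ell$ be the measure of the set of loops at $D$ of length $\gamma$. The event that $C_{\beta_j}=D$ and $c\res[\beta_j,\gamma)$ is a loop at $D$ has measure at most $\ell\cdot\mu(E)$. Almost every run in $E$ belongs to this event for all large $j$. Hence $\ell=1$.
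\end{proof}

\begin{thm}\label{itrm}
Suppose that $P$ is a randomized $ITRM$ ($wITRM$) program and $x$ is a real with $\Pr(P^k=x(k))>\frac12$ for all $k\in\omega$. Then $x$ is $ITRM$-computable ($wITRM$-computable).
\end{thm}

\begin{proof}
Let $\gamma_m=\omega_m^{CK}$ and suppose first that $P$ is an $ITRM$ program with $n$ registers. We claim that for each $m\geq1$ and each starting configuration, almost every run has one of the following properties.
\begin{enumerate}
\item It halts before $\gamma_m$.
\item At some time $\leq\gamma_m$, it is in a trap of length $\leq\gamma_m$.
\item At least $m$ registers contain $0$ at time $\gamma_m$.
\end{enumerate}
For $m=1$ this follows from Lemma \ref{overflow}. Assume it for $m$, and apply it from each of the countably many times $\alpha<\gamma_{m+1}$ onwards. Almost every run which fails (1) and (2) for $m+1$ then has at least $m$ registers equal to $0$ at each time $\alpha+\gamma_m$. So some $m$ registers contain $0$ cofinally often below $\gamma_{m+1}$. These contain $0$ at time $\gamma_{m+1}$ without overflowing. By Lemma \ref{overflow}, almost surely a further register overflows and is reset. This proves the claim.

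Property (3) is impossible for $m=n+1$. By Lemma \ref{trap}, we have $x(k)=i$ if and only if for some $\beta<\gamma_{n+1}$, the set of $c\in\seq{\beta}$ which yield $i$ on input $k$ has measure $>\frac12$. By Lemma \ref{definable}, $x$ is $\Delta_1$-definable over $L_{\gamma_{n+1}}$ and hence belongs to $L_{\omega_\omega^{CK}}$.

For a $wITRM$, treat an overflow as halting with a dummy output. By Lemma \ref{overflow}, almost every run halts by time $\gamma_1$ or is then in a trap. A run which halts exactly at $\gamma_1$ has the dummy output. So the same argument shows that $x\in L_{\omega_1^{CK}}$.
\end{proof}

\section{Conclusion}

Random oracles and random choices are different resources for infinite computations. Neither of them helps $ITTM$s or infinite time register machines. For $OTM$s, the use of a random oracle depends on the universe, while random choices always solve the halting problem. So an infinitary Church-Turing thesis based on halting $OTM$s cannot extend to randomized procedures, even to those which always halt and are correct with probability $1$.

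We have not treated ordinal parameters. Lemma \ref{reflection} fails for them, since the machine can wait for coins at uncountable times.

\begin{question}
Assume (M). Suppose that $x$ is a real and $x\in L[c]$ for all $c$ in a cylinder of positive measure in some $\seq{\kappa}$. Is $x$ constructible?
\end{question}

Theorem \ref{exact} shows in particular that a positive probability of success can be raised to $1$, but the proof uses its hypothesis.

\begin{question}
Does $ZFC$ prove that every randomly computable real is the output, with probability $1$, of a randomized $OTM$ which always halts?
\end{question}

\end{document}
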